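\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\En}{\mathrm{E}}
\newcommand{\X}{\mathsf{X}}

\begin{document}
\title{From nine to ten dimensions:\\ densest lattices and non-lattice ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the lattice packing problem in dimension $10$ to a lower bound on one number $\Delta$: the least determinant in the published list of nine-dimensional perfect lattices, once three explicit ones are removed. If $\Delta\ge 1.59$, then $\Lambda_{10}$ is the unique densest lattice. If $\Delta\ge1.4$, then Best's packing is denser than every lattice packing, and no lattice is a ground state for steep or for flat Gaussian interactions. We have not evaluated $\Delta$, so these consequences are conditional. With no assumption, we construct periodic configurations in dimensions $10$, $11$ and $12$ that beat the duals of the densest known lattices for flat Gaussians. In particular, the Coxeter--Todd lattice is not universally optimal.
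\end{abstract}

\section{Introduction}
For $\alpha>0$, the Gaussian energy of a configuration $\X\subset\R^n$ of density $1$ is
\[
\En_\alpha(\X):=\liminf_{r\to\infty}\frac1{|\X\cap B_r|}\sum_{x\ne y\in \X\cap B_r}e^{-\pi\alpha|x-y|^2}.
\]
We call $\X$ a \emph{ground state} if it minimizes $\En_\alpha$ at density $1$, and \emph{universally optimal} if it does so for every $\alpha$. In dimensions $1$, $2$, $8$ and $24$ there is a universally optimal lattice. This paper is about the opposite phenomenon: lattices that lose to other configurations already at leading order.

As $\alpha\to\infty$, this becomes the old problem of finding a dimension in which some sphere packing is denser than all lattice packings. The first candidate is dimension $10$, where a good non-lattice packing has been known since 1980 \cite{Best}. What is missing is a matching upper bound for lattices.

\subsection{Three lattices in dimension nine}\label{sec:three}
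For a lattice $L\subset\R^n$, we write $\det L$ for its squared covolume, $\min L$ for the least squared length of a non-zero vector, and $L^*$ for its dual. The center density and the Hermite constant are
\[
\delta(L):=\frac{(\min L/4)^{n/2}}{\sqrt{\det L}},\qquad \gamma_n:=\max_L\frac{\min L}{(\det L)^{1/n}}.
\]
A lattice is \emph{perfect} if the matrices $xx^T$, for $x$ a minimal vector, span all symmetric matrices. We need three classical perfect lattices of minimum $2$ in $\R^9$, indexed by their numbers of pairs of minimal vectors.
\begin{itemize}
\item $\Gamma_{136}:=(E_8\times\{0\})+\Z(e_1,1)$ is the laminated lattice $\Lambda_9$. Its determinant is $1$. It contains the vectors $(\pm e_i,1)$ for $1\le i\le8$.
\item $\Gamma_{129}:=(E_8\times\{0\})+\Z(h,\sqrt{10/9})$, where $h$ is a shallow hole of $E_8$. Its determinant is $10/9$. It contains nine vectors $(h_j,\sqrt{10/9})$, where the $h_j$ form a centered regular simplex with $|h_j|^2=8/9$. Thus $\sum h_j=0$ and $\sum h_jh_j^T=I_8$.
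\item $\Gamma_{99}$ is built from $E_7$. Label the Fano plane by $1,\dots,7$ so that $\{1,2,3\}$ is a line. Let $C\subset\mathbb F_2^7$ consist of $0$ and the complements of the lines, so that $E_7=2^{-1/2}\{x\in\Z^7: x\bmod 2\in C\}$. Let $w_j$ be the indicator vector of $\{1,2,3\}\setminus\{j\}$, and let $z_1,z_2,z_3\in\R^2$ be unit vectors with sum $0$. Then $\Gamma_{99}$ is generated by $E_7\times\{0\}$ and the three vectors $(2^{-1/2}w_j,z_j)$. Its determinant is $2\cdot\frac34=\frac32$.
\end{itemize}
We set
\begin{equation}\label{def:Delta}
\Delta:=\min\{\det\Gamma:\ \Gamma\subset\R^9\text{ perfect},\ \min\Gamma=2,\ \Gamma\not\cong\Gamma_{136},\Gamma_{129},\Gamma_{99}\}.
\end{equation}

\subsection{Main results}
Scaled to minimum $2$, the laminated lattice $\Lambda_{10}$ has determinant $3/4$. Its center density is $0.0360\ldots$

\begin{theorem}\label{th:packing}
Every lattice $L\subset\R^{10}$ of minimum $2$ satisfies
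\[
\det L\ \ge\ \min\Big\{\frac34,\ \Big(\frac\Delta2\Big)^{5/4}\Big\}.
\]
If $\Delta>2(3/4)^{4/5}=1.5888\ldots$, then $\gamma_{10}=(4096/3)^{1/10}$, and $\Lambda_{10}$ is the only densest lattice up to similarity.
\end{theorem}

As $\alpha\to0$, a lattice has low energy when its dual is a dense packing. Our second result shows that periodic configurations can do better than this duality suggests. It does not involve $\Delta$.

\begin{theorem}\label{th:hadamard}
For $n\in\{10,11,12\}$ there is an explicit configuration $\mathsf H_n\subset\R^n$ of density $1$, made of $24$ translates of a cubic lattice, with the following property. For every $\delta_0<1/24$ there is $\alpha_0>0$ such that
\[
\En_\alpha(\mathsf H_n)<\En_\alpha(L)
\]
for all $\alpha<\alpha_0$ and all lattices $L$ with $\det L=1$ and $\delta(L^*)\le\delta_0$. In particular, the Coxeter--Todd lattice $K_{12}$ is not universally optimal.
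\end{theorem}

The value $1/24=0.0416\ldots$ exceeds the center densities $5/128$, $9/256$ and $1/27$ of the best packings, lattice or not, listed in \cite{CS} for these three dimensions. Together, the two theorems rule out lattices at both ends of the range of $\alpha$.

\begin{theorem}\label{th:energy}
Assume that $\Delta\ge7/5$. Then in $\R^{10}$:
\begin{enumerate}
\item Best's packing, of center density $5/128=0.0390\ldots$, is strictly denser than every lattice packing.
\item No lattice is a ground state of $\En_\alpha$ when $\alpha$ is large enough, or when $\alpha$ is small enough.
\end{enumerate}
If $\Delta\ge1.59$, then no lattice in $\R^{11}$ is a ground state for small $\alpha$ either.
\end{theorem}

\paragraph{What remains to be checked.}
Dutour Sikiri\'c and van Woerden \cite{DvW} classified the $2\,237\,251\,040$ perfect lattices of dimension $9$ and made the list public. One pass through that list, computing determinants, gives $\Delta$. \emph{We have not made this pass, and we do not know of a printed value of $\Delta$.} Our proofs are complete as implications, but the value of $\gamma_{10}$ and the conclusions of Theorem~\ref{th:energy} remain conditional on this finite check.

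We expect both bounds on $\Delta$ to hold. In the numerical study \cite{MT}, the three best locally optimal lattices found in dimension $9$ have the densities of $\Gamma_{136}$, $\Gamma_{129}$ and $\Gamma_{99}$. If these are also the three densest perfect lattices, then $\Delta\ge3/2>7/5$. For comparison with the second threshold, the classical lattice $K_9$ has determinant $27/16=1.6875$ at minimum $2$. This is evidence only.

\subsection{Connection with the literature}
Cohn and Kumar \cite{CK07} conjectured universal optimality in dimensions $2$, $8$ and $24$. The last two cases were proved in \cite{CKMRV}. In the plane, Lebl\'e \cite{Leble} proved local optimality of the hexagonal lattice, treating steep Gaussians in physical space and flat ones in Fourier space. That paper was our starting point, and we use the same two regimes. A proof of the global planar statement has since been given in \cite{OAI}.

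The closest earlier results on the failure of lattices, and on upper bounds for them, are the following.
\begin{itemize}
\item Non-lattice configurations improve on the expected lattices in dimensions $5$ and $7$ \cite{CK08,CKS}. Those examples tie with lattices in packing density, so they do not improve the exponential rate of the energy.
\item The Hermite constant is known for $n\le8$ and $n=24$, and $\gamma_9=2$ by \cite{DvW}. Mordell's inequality $\gamma_n\le\gamma_{n-1}^{(n-1)/(n-2)}$ \cite{Mordell} then gives $\delta(L)\le2^{-35/8}=0.0481\ldots$ in dimension $10$. This is the best bound recorded in \cite{Zub}, and it is far above $5/128$.
\item Mehra \cite[\S8.3]{Mehra} uses the nine-dimensional list to bound the Berg\'e--Martinet constant, and is also left with three exceptional forms. The two sums of constraints \eqref{eq:c136} and \eqref{eq:c129} below appear there in other coordinates.
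\end{itemize}
Our proof of Theorem~\ref{th:packing} starts like Mordell's, with the densest hyperplane section of $L$. The new ingredient is a sharp inequality, Proposition~\ref{prop:key}. It says that a dense nine-dimensional lattice governed by one of the three lattices above has a very short dual vector. Such a lattice cannot be the densest section of a lattice that beats $\Lambda_{10}$.

The configuration $\mathsf H_n$ comes from Construction~A \cite[Ch.~5]{CS} applied to a folded Plackett--Burman design \cite{PB}. The idea that a gap in the diffraction pattern lowers the energy at high density is due to earlier authors, see \cite{Suto,TS}.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} gathers the tools. Section~\ref{sec:proof1} proves the key inequality and deduces Theorem~\ref{th:packing}. Section~\ref{sec:energy} treats energies. Two one-variable inequalities are proved in the appendix.

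\section{Preliminaries}\label{sec:prelim}
For a positive definite matrix $Y$ we write $Y[x]:=x^TYx$. If $\Gamma$ is a lattice, $\Gamma_Y$ denotes $\Gamma$ equipped with the squared norm $Y[\cdot]$. Then $\det\Gamma_Y=\det\Gamma\det Y$, and the dual of $\Gamma_Y$ is $(\Gamma^*)_{Y^{-1}}$.

\subsection{Reduction to a perfect lattice}
We use Voronoi's covering theorem \cite{Voronoi}, \cite[Ch.~7]{Martinet}: every positive definite matrix is a non-negative combination of the matrices $xx^T$, where $x\in\Z^n$ ranges over the minimal vectors of a single perfect form.

\begin{lemma}\label{lem:voronoi}
Every $n$-dimensional lattice $K$ with $\min K\ge2$ is isometric to some $\Gamma_Y$, where $\Gamma$ is perfect, $\min\Gamma=2$ and $\tr Y^{-1}\le n$. In particular $\det\Gamma\le\det K$.
\end{lemma}
\begin{proof}
Apply Voronoi's theorem to the inverse of a Gram matrix of $K$. Scale the resulting perfect form to minimum $2$, and choose coordinates in which it is the Euclidean norm. Then $K\cong\Gamma_Y$ and $Y^{-1}=\sum c_x\,xx^T$, with $c_x\ge0$ and $x$ minimal in $\Gamma$. Since $Y[x]\ge2$,
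\[
\tr Y^{-1}=2\sum c_x\le\sum c_xY[x]=\tr(YY^{-1})=n .
\]
The arithmetic-geometric mean inequality now gives $\det Y\ge1$.
\end{proof}

\subsection{Two auxiliary inequalities}
The first lemma controls the inverse of a matrix that nearly saturates the arithmetic-geometric mean inequality.

\begin{lemma}\label{lem:matrix}
Let $Z$ be a positive definite $k\times k$ matrix with $\tr Z=k$, and let $\eta:=-\log\det Z\ge0$. If $\eta\le1/e$, then
\[
\tr Z^{-1}\le k+3\eta\qquad\text{and}\qquad\|Z^{-1}\|_{\rm op}\le e .
\]
If $\eta\le1/8$, then $\|Z^{-1}\|_{\rm op}\le7/4$.
\end{lemma}

\begin{lemma}\label{lem:scalar}
Let $G(a):=9a^{1/4}-a^{5/4}-8$. For all $a>1$,
\[
a^{-1/4}\Big(16-\frac8a\Big)>8+2G(a)+4a^{-5/4}G(a).
\]
\end{lemma}
Both proofs are in Appendix~\ref{app}.

\section{Proof of Theorem \ref{th:packing}}\label{sec:proof1}
\begin{proposition}\label{prop:key}
Let $\Gamma$ be one of $\Gamma_{136}$, $\Gamma_{129}$, $\Gamma_{99}$, and let $K=\Gamma_Y$. Assume that
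\[
\min K\ge2,\qquad\tr Y^{-1}\le9,\qquad\det K\le\frac85 .
\]
Then $\min K^*\le\det K$, with equality only if $K\cong\Lambda_9$.
\end{proposition}

In the next two subsections we assume that
\begin{equation}\label{eq:contra}
\min K^*\ge\det K,
\end{equation}
and we show that $\Gamma=\Gamma_{136}$ and $Y=I$. This proves the proposition, because $\det\Gamma_{136}=1$ and $\Gamma_{136}^*$ contains the unit vector $e_9$.

The idea is that \eqref{eq:contra} forces the layers of $K$ to be close together. To keep $\min K\ge2$, the layers must then be stretched or sheared, and the bound on $\tr Y^{-1}$ leaves no room for either.

\subsection{First case: layers of $E_8$}
Let $p:=1$ if $\Gamma=\Gamma_{136}$, and $p:=10/9$ if $\Gamma=\Gamma_{129}$.

\paragraph{Step 1. Completing the square.}
There are a positive definite $8\times8$ matrix $M$, a vector $c\in\R^8$ and a number $a>0$ such that
\[
Y[(x,\sqrt p\,t)]=M[x-tc]+\frac{t^2}{a}.
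\]
In the coordinates $(x,t)$, the lattice has covolume $1$, and the inverse of this form has matrix
\[
\begin{pmatrix}M^{-1}+a\,cc^T&a\,c\\ a\,c^T&a\end{pmatrix}.
\]
Set $v:=|c|^2+p-1\ge0$. Then
\begin{equation}\label{eq:dettr}
\det K=\frac{\det M}{a},\qquad \tr Y^{-1}=\tr M^{-1}+a(1+v)\le9 .
\end{equation}
The coordinate $t$ takes integer values on $\Gamma$. It is therefore a vector of $K^*$, of squared norm $a$. By \eqref{eq:contra},
\begin{equation}\label{eq:detM}
\det M\le a^2 .
\end{equation}

We now sum the constraints $Y\ge2$ over the vectors with $t=1$ listed in Section~\ref{sec:three}. For $\Gamma_{136}$, we choose for each $i$ the sign that minimizes $M[\pm e_i-c]$, and obtain
\begin{equation}\label{eq:c136}
\tr M+8M[c]-2\|Mc\|_1\ge16-\frac8a .
\end{equation}
For $\Gamma_{129}$, the sum over the nine vertices of the simplex gives
\begin{equation}\label{eq:c129}
\tr M+9M[c]\ge18-\frac9a .
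\end{equation}

\paragraph{Step 2. Admissible parameters.}
Define $\varepsilon:=a^{1/4}\tr M^{-1}-8$. By \eqref{eq:detM} we have $\tr M^{-1}\ge8(\det M)^{-1/8}\ge8a^{-1/4}$, so $\varepsilon\ge0$. The trace bound in \eqref{eq:dettr} reads
\begin{equation}\label{eq:budget}
\varepsilon+a^{5/4}v\le G(a).
\end{equation}
The function $G$ is concave, with $G(1)=0$, $G'(1)=1$ and $G(3)<0$. Hence $1\le a<3$.

If $a=1$, then $v=\varepsilon=0$. Thus $p=1$, $c=0$, $\tr M^{-1}=8$ and $\det M^{-1}\ge1$, which forces $M=I$. This is the announced equality case. From now on we assume $a>1$ and look for a contradiction.

Maximizing $G(a)-a^{5/4}v$ over $a$ in \eqref{eq:budget} gives
\[
0\le\varepsilon\le\frac{36}5\Big(\frac9{5(1+v)}\Big)^{1/4}-8 .
\]
The right-hand side equals $0.3397\ldots$ at $v=0$ and $0.1229\ldots$ at $v=1/9$. It vanishes at $v=\frac95(\frac9{10})^4-1=0.18098$. Therefore
\begin{equation}\label{eq:ranges}
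v<0.181,\qquad\varepsilon<\frac1e,\qquad\text{and}\quad\varepsilon<\frac18\ \text{ if }v\ge\frac19 .
\end{equation}

\paragraph{Step 3. Upper bounds on $M$.}
Let $Z:=8M^{-1}/\tr M^{-1}$, so that $\tr Z=8$ and
\[
M=\frac{a^{1/4}}{1+\varepsilon/8}\,Z^{-1}.
\]
By \eqref{eq:detM}, $-\log\det Z\le8\log(1+\varepsilon/8)\le\varepsilon$. Lemma~\ref{lem:matrix} and \eqref{eq:ranges} yield
\begin{equation}\label{eq:Mbounds}
\tr M\le a^{1/4}\,\frac{8+3\varepsilon}{1+\varepsilon/8}\le a^{1/4}(8+2\varepsilon),\qquad M[c]\le\lambda\,a^{1/4}|c|^2,
\end{equation}
where $\lambda:=e$ if $v<1/9$ and $\lambda:=7/4$ if $v\ge1/9$.

Since $a>1$, \eqref{eq:budget} gives both $G(a)\ge\varepsilon+v$ and $a^{-5/4}G(a)\ge v$. Lemma~\ref{lem:scalar} then gives $a^{-1/4}(16-8/a)>8+2\varepsilon+6v$. With \eqref{eq:Mbounds}, this becomes
\begin{equation}\label{eq:deficit}
\tr M+6a^{1/4}v<16-\frac8a .
\end{equation}

\paragraph{Step 4. Conclusion for $\Gamma_{136}$.}
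Here $v=|c|^2$. Comparing \eqref{eq:c136} with \eqref{eq:deficit}, we find
\[
8M[c]-2\|Mc\|_1>6a^{1/4}|c|^2 .
\]
In particular $c\neq0$. Since $M[c]\le|c|\,\|Mc\|_1$, the left-hand side is at most $(8-2/|c|)M[c]$. So $8-2/|c|>0$, and \eqref{eq:Mbounds} implies
\[
\lambda\Big(8-\frac2{|c|}\Big)>6 .
\]
If $|c|<1/3$, the left-hand side is less than $2e<6$. If $|c|\ge1/3$, then $\lambda=7/4$, and $|c|<0.43$ by \eqref{eq:ranges}. The left-hand side is then less than $\frac74(8-\frac2{0.43})<5.87$. Both cases are impossible.

\paragraph{Step 5. Conclusion for $\Gamma_{129}$.}
Here $v=|c|^2+1/9$, so $\lambda=7/4$ and $|c|^2<0.07$. Comparing \eqref{eq:c129} with \eqref{eq:deficit}, we find
\[
9M[c]>6a^{1/4}v+2-\frac1a>6a^{1/4}v+1 .
\]
We divide by $a^{1/4}<4/3$ and use \eqref{eq:Mbounds}:
\[
\frac{63}4|c|^2>6|c|^2+\frac23+\frac34 .
\]
This requires $|c|^2>0.14$, a contradiction.

\subsection{Second case: layers of $E_7$}
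Let $\Gamma=\Gamma_{99}$ and $X:=Y^{-1}$. Let $u$ be the mean of the first seven diagonal entries of $X$, and $b$ the mean of the last two. Then $7u+2b\le9$.

\paragraph{Step 1. Summing the constraints.}
Fix $j\in\{1,2,3\}$. The coset $w_j+C$ contains three words of weight $2$, namely the lines through $j$ with $j$ removed. Their supports partition $\{1,\dots,7\}\setminus\{j\}$. Taking all signs, we get twelve vectors $(x,z_j)\in\Gamma$, for which
\[
\sum x=0,\qquad\sum xx^T=2(I_7-e_je_j^T).
\]
To these $36$ vectors we add $(\sqrt2e_j,0)$ for $j=1,2,3$. Since $\sum_jz_jz_j^T=\frac32I_2$, the rank-one matrices of the $39$ vectors sum to $\operatorname{diag}(6I_7,18I_2)$. The form $Y$ is at least $2$ on each vector, so
\begin{equation}\label{eq:c99}
\sum_{i=1}^7Y_{ii}+3(Y_{88}+Y_{99})\ge13 .
\end{equation}

\paragraph{Step 2. Admissible parameters.}
We have $\det K=3/(2\det X)\le8/5$. With Hadamard's determinant inequality, this gives
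\begin{equation}\label{eq:g}
\frac{15}{16}\le\det X\le u^7b^2\le g(b):=b^2\Big(\frac{9-2b}7\Big)^7 .
\end{equation}
The dual of $\Z z_1+\Z z_2$ has six vectors $y$ of squared length $4/3$, forming a regular hexagon. Each $(0,y)$ belongs to $\Gamma^*$, and the mean of $X[(0,y)]$ is $4b/3$. Thus \eqref{eq:contra} gives $4b/3\ge3/(2\det X)$, and so $b\,g(b)\ge9/8$.

The function $b\,g(b)$ increases on $(0,27/20]$, and $g$ decreases on $[1,9/2)$. Moreover $g(1.15)<0.974$ and $g(1.25)<0.931$. Since $1.15\times0.974<9/8$ and $0.931<15/16$, we obtain
\begin{equation}\label{eq:b}
1.15<b<1.25,\qquad\eta:=\log\frac{u^7b^2}{\det X}\le\log\Big(0.974\times\frac{16}{15}\Big)<0.04 .
\end{equation}

\paragraph{Step 3. Conclusion.}
Let $D:=\operatorname{diag}(uI_7,bI_2)$ and $Z:=D^{-1/2}XD^{-1/2}$. The two diagonal blocks of $Z$ have traces $7$ and $2$, and $-\log\det Z=\eta$. The matrix $R:=Z^{-1}+Z-2I$ is positive semi-definite, and $\tr R\le3\eta<0.12$ by Lemma~\ref{lem:matrix}. As $Y_{ii}=(Z^{-1})_{ii}/D_{ii}$, the left-hand side of \eqref{eq:c99} equals
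\[
\frac7u+\frac6b+\frac1u\sum_{i=1}^7R_{ii}+\frac3b(R_{88}+R_{99}).
\]
By \eqref{eq:g} and \eqref{eq:b}, $1/u\le(16b^2/15)^{1/7}<1.08$. The function $7(16b^2/15)^{1/7}+6/b$ decreases on $[1.15,1.25]$, and its value at $1.15$ is less than $12.58$. The terms involving $R$ contribute at most $\frac3{1.15}\times0.12<0.32$. The total is below $12.9$, which contradicts \eqref{eq:c99}. This proves Proposition~\ref{prop:key}. \qed

\subsection{From dimension nine to dimension ten}
It is enough to consider a densest lattice $L\subset\R^{10}$, scaled to minimum $2$. Put $d:=\det L$. Then $\gamma_{10}=2d^{-1/10}$, and $d\le3/4$ by comparison with $\Lambda_{10}$.

Let $y$ be a minimal vector of $L^*$, and let $K:=L\cap y^\perp$. Since $y$ is primitive, $\det K=d|y|^2$, and $K^*$ is the orthogonal projection of $L^*$ onto $y^\perp$. The definition of $\gamma_{10}$, applied to $L^*$, gives $|y|^2\le2d^{-1/5}$. Hence
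\begin{equation}\label{eq:mordell}
\det K\le2d^{4/5}\le2(3/4)^{4/5}<\frac85 .
\end{equation}
Every non-zero vector of $K^*$ lifts to a vector of $L^*$ whose component along $y$ has length at most $|y|/2$. This lift has length at least $|y|$, so
\begin{equation}\label{eq:lift}
\min K^*\ge\frac34|y|^2=\frac3{4d}\det K .
\end{equation}

Write $K\cong\Gamma_Y$ as in Lemma~\ref{lem:voronoi}. There are two possibilities.
\begin{itemize}
\item $\Gamma$ is none of our three lattices. Then $\Delta\le\det\Gamma\le\det K\le2d^{4/5}$, that is, $d\ge(\Delta/2)^{5/4}$. By \eqref{eq:mordell}, this case cannot occur if $\Delta>2(3/4)^{4/5}$.
\item $\Gamma$ is one of the three. Then Proposition~\ref{prop:key} and \eqref{eq:lift} give $d\ge3/4$. So $d=3/4$, equality holds in the proposition, and $K\cong\Lambda_9$. Thus $L$ has the least determinant among ten-dimensional lattices of minimum $2$ that contain $\Lambda_9$. By definition it is a laminated lattice, and $\Lambda_{10}$ is the only one in dimension $10$ \cite[Ch.~6]{CS}.
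\end{itemize}
This proves Theorem~\ref{th:packing}. \qed

\section{Ground states: proofs of Theorems \ref{th:hadamard} and \ref{th:energy}}\label{sec:energy}
\subsection{Steep and flat Gaussians}
Let $\X=\bigcup_{j=1}^m(\Lambda+t_j)$ be a disjoint union of translates of a lattice $\Lambda$, and let $r(\X)$ be its minimal distance. For $k\in\Lambda^*$ put
\[
S(k):=\frac1m\sum_{j=1}^me^{2i\pi k\cdot t_j}.
\]
Let $\kappa(\X)$ be the least length of a non-zero $k\in\Lambda^*$ with $S(k)\neq0$.

\begin{lemma}\label{lem:ends}
Assume that $\X$ has density $1$, and let $\rho>0$.
\begin{enumerate}
\item If $\rho<r(\X)$, then for all large $\alpha$ we have $\En_\alpha(\X)<\En_\alpha(L)$ for every lattice with $\det L=1$ and $\min L\le\rho^2$.
\item If $\rho<\kappa(\X)$, then for all small $\alpha$ we have $\En_\alpha(\X)<\En_\alpha(L)$ for every lattice with $\det L=1$ and $\min L^*\le\rho^2$.
\end{enumerate}
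\end{lemma}
\begin{proof}
By periodicity, and then by Poisson summation,
\[
\En_\alpha(\X)+1=\frac1m\sum_{i,j}\sum_{x\in\Lambda}e^{-\pi\alpha|x+t_i-t_j|^2}=\alpha^{-n/2}\sum_{k\in\Lambda^*}|S(k)|^2e^{-\pi|k|^2/\alpha}.
\]
For $\alpha\ge1$, the first expression gives $\En_\alpha(\X)\le C_\X e^{-\pi\alpha r(\X)^2}$, whereas $\En_\alpha(L)\ge2e^{-\pi\alpha\rho^2}$. For $\alpha\le1$, the second gives
\[
\alpha^{n/2}(\En_\alpha(\X)+1)\le1+C_\X e^{-\pi\kappa(\X)^2/\alpha},\qquad
\alpha^{n/2}(\En_\alpha(L)+1)\ge1+2e^{-\pi\rho^2/\alpha}.
\]
Both claims follow, uniformly in $L$.
\end{proof}

\subsection{Proof of Theorem \ref{th:hadamard}}
Take a Hadamard matrix of order $12$ and keep $n$ of its columns. The rows and their opposites form a set $\Sigma\subset\{\pm1\}^n$. Its $24$ elements are distinct, because any two of them differed in at least six places before at most two columns were deleted. Define
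\[
\X:=\bigcup_{\sigma\in\Sigma}\Big(\Z^n+\frac14(1-\sigma_1,\dots,1-\sigma_n)\Big),\qquad\text{so that}\qquad S(k)=\frac1{24}\sum_{\sigma\in\Sigma}\prod_{i=1}^n\sigma_i^{k_i}.
\]
If $k\in\Z^n$ and $0<|k|^2<4$, then $k$ has one, two or three non-zero entries, all equal to $\pm1$. With one or three entries, $S(k)=0$ because $\Sigma=-\Sigma$. With two, $S(k)=0$ because distinct columns are orthogonal. Hence $\kappa(\X)\ge2$.

The configuration $\mathsf H_n:=24^{1/n}\X$ has density $1$, and $\kappa(\mathsf H_n)\ge2\cdot24^{-1/n}$. A lattice with $\det L=1$ and $\delta(L^*)\le\delta_0$ has $\min L^*\le\rho^2$, where $\rho:=2\delta_0^{1/n}<\kappa(\mathsf H_n)$. Lemma~\ref{lem:ends} gives the first claim. The lattice $K_{12}$ is similar to its dual and has center density $1/27$ \cite[Ch.~4]{CS}, which gives the second. \qed

\subsection{Proof of Theorem \ref{th:energy}}
Assume that $\Delta\ge7/5$. Since $0.7^5=0.16807>0.64^4$, we have $(\Delta/2)^{5/4}>16/25$. A ten-dimensional lattice of minimum $2$ has center density $1/(32\sqrt{\det L})$. By Theorem~\ref{th:packing}, there is thus $\delta_0<5/128$ such that $\delta(L)\le\delta_0$ for all lattices in $\R^{10}$.

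Best's packing consists of the points of $\Z^{10}$ that reduce modulo $2$ into a binary code with $40$ words and minimal distance $4$ \cite{Best}. It is periodic, with minimal distance $2$ and center density $40/2^{10}=5/128$. This proves the first claim.

Rescaled to density $1$, this packing has minimal distance $2(5/128)^{1/10}>2\delta_0^{1/10}$. By Lemma~\ref{lem:ends}, it has lower energy than every lattice for large $\alpha$. Since $\delta_0<1/24$, Theorem~\ref{th:hadamard} shows that $\mathsf H_{10}$ has lower energy than every lattice for small $\alpha$.

Finally, assume that $\Delta\ge1.59$. Theorem~\ref{th:packing} and Mordell's inequality give $\gamma_{11}\le(4096/3)^{1/9}$. Every lattice in $\R^{11}$ therefore has center density at most
\[
2^{-11}(4096/3)^{11/18}<0.0403<\frac1{24},
\]
and Theorem~\ref{th:hadamard} applies to all of them. \qed

\appendix
\section{Proofs of the auxiliary inequalities}\label{app}
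\begin{proof}[Proof of Lemma \ref{lem:matrix}]
Let $\varphi(z):=z-1-\log z\ge0$, and let $z_i$ be the eigenvalues of $Z$. Since $\tr Z=k$, we have $\eta=\sum\varphi(z_i)$. The function $\varphi$ decreases on $(0,1]$, with $\varphi(1/e)=1/e$ and $\varphi(4/7)=0.131\ldots>1/8$. This gives both bounds on the operator norm.

Next, let $f(z):=3\varphi(z)-(z-2+1/z)$. Its derivative is $(1-1/z)(2-1/z)$. So $f$ increases on $(0,\frac12]$, decreases on $[\frac12,1]$ and increases on $[1,\infty)$. As $f(1)=0$ and $f(1/e)=2+2/e-e>0$, we get $f\ge0$ on $[1/e,\infty)$. Therefore
\[
\tr Z^{-1}-k=\sum_i\Big(z_i-2+\frac1{z_i}\Big)\le3\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scalar}]
In the variable $q:=a^{-1/4}\in(0,1)$, the difference between the two sides is
\[
F(q)=24q^5-36q^4+16q+12-18q^{-1}+2q^{-5}.
\]
We have $F(1)=F'(1)=0$, and
\[
F''(q)=48q^2(10q-9)+12q^{-3}(5q^{-4}-3).
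\]
On $[0.9,1]$, the first term is non-negative and the second is positive. On $(0,0.9]$, the first term is at least $-51.84$, its value at $q=3/5$, and the second exceeds $12(5/0.9^4-3)>55$. So $F$ is strictly convex on $(0,1]$, and hence positive on $(0,1)$.
\end{proof}

\end{document}
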